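\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Convergence of the non-local Tug-of-War]
{Full convergence and a selection principle for the non-local Tug-of-War with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

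\begin{abstract}
We study the values $u_\epsilon$ of the non-local Tug-of-War game for the geometric fractional $\p$-Laplacian. For $\p\in[2,\infty)$ and $s\in(\frac12,1)$, Lewicka proved that they converge along subsequences to viscosity solutions of the Dirichlet problem, and left the uniqueness of such solutions open.

First, we prove that the whole family $u_\epsilon$ converges uniformly. This holds for all $\p\in(1,\infty]$ and $s\in[\frac12,1)$, under a boundary condition which is also necessary for uniform convergence to a continuous function. For H\"older data on domains satisfying, for instance, the exterior cone condition, we obtain a rate.

Second, we characterise the limit as the only viscosity solution obeying an additional first order condition at its local extrema.

Finally, we show for every $\p>2$ that none of the three earlier notions of solution gives a well posed problem: two lack uniqueness and the third lacks existence.
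\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\R^N$, $N\geq2$, be open and bounded, and let $F:\R^N\to\R$ be bounded and uniformly continuous. Our subject is the Dirichlet problem:
\begin{equation}\label{dir}
\Delta_\p^su=0\ \text{ in }\D,\qquad u=F\ \text{ in }\R^N\setminus\D,
\end{equation}
for the geometric fractional $\p$-Laplacian of Bjorland, Caffarelli and Figalli \cite{BCF,BCF2}. Up to a positive factor, and where $\nabla u(x)\ne0$, this operator is:
\begin{equation}\label{op}
\Delta_\p^su(x)=L_{\frac{\nabla u(x)}{|\nabla u(x)|}}u(x),\qquad
L_yu(x)\doteq\int\big(u(x+z)+u(x-z)-2u(x)\big)\dd\mu_y(z).
\end{equation}
For $\p\in[2,\infty)$, the measure $\mu_y$ is a multiple of $|z|^{-N-2s}\dd z$ restricted to a cone with axis $y$. For $\p=\infty$ the cone becomes a ray.

Lewicka \cite{L} attached to \eqref{dir} a game in which two players choose axes $y$, a fair coin selects one of them, and the token jumps according to $\mu_y$ conditioned on $|z|>\epsilon$. The game value $u_\epsilon$ is the solution of the dynamic programming principle \eqref{dpp} below \cite[Lemma 7.1]{L}. Her main theorem assumes $\p\in[2,\infty)$, $s\in(\frac12,1)$ and the exterior cone condition. It states that every sequence $u_\epsilon$ with $\epsilon\to0$ has a subsequence converging uniformly to a viscosity solution of \eqref{dir}. Uniqueness of such solutions was left open there, and with it the convergence of the game values.

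The difficulty is the meaning of \eqref{op} at a vanishing gradient. Three conventions are in use (see Definition \ref{def_visc}). The \emph{viscosity} solutions of \cite{L} are not tested at such points. The \emph{relaxed} solutions of \cite[Section 2.3]{BCF} and \cite{BCF2} (see also \cite{BSq}) are stable under uniform limits, but for $\p=\infty$ they are known to violate comparison \cite{BCF}. The \emph{strong} solutions are unique, by \cite[Theorem 3.2]{BCF} and \cite[Appendix A]{L}, but they are not stable; in \cite{BCF} they are constructed for $\p=\infty$ in monotone configurations, where the gradient does not vanish.

Consequently, the method of Barles and Souganidis \cite{BS}, recently refined for dynamic programming principles in \cite{TRR}, has no comparison principle on which to rest. In the related parabolic problem for $\p=\infty$, the scheme of \cite{TEJV} is likewise shown to converge only along subsequences. To our knowledge, convergence of the whole family $u_\epsilon$ for general data has not been established for any $\p\neq2$.

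\subsection{Convergence of the game values.}
We work in the range $\p\in(1,\infty]$, $s\in[\frac12,1)$. Our main result, Theorem \ref{th_main}, says that \emph{the whole family $u_\epsilon$ converges uniformly to a continuous function $u$, if and only if:}
\begin{equation}\label{reg}
\lim_{t\to0}\ \sup\big\{|u_\epsilon(x)-F(x)|;\ \epsilon\le t,\ \dist(x,\R^N\setminus\D)\le t\big\}=0.
\end{equation}
By Theorem \ref{th_bdry}, condition \eqref{reg} holds for every $F$ under the exterior corkscrew condition, which is weaker than the cone condition. For $\p\in[2,\infty)$, a lower bound on the measure density of $\R^N\setminus\D$ suffices. In both cases, H\"older data yield an exponent $\gamma>0$ with:
\begin{equation}\label{rate}
\sup_{\R^N}|u_\epsilon-u|\le C\epsilon^{(2s-1)\gamma}\quad\text{if }s>\tfrac12,\qquad
\sup_{\R^N}|u_\epsilon-u|\le C|\log\epsilon|^{-\gamma}\quad\text{if }s=\tfrac12,
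\end{equation}
for small $\epsilon$. For $\p>2$ we show that $\gamma$ cannot exceed $1$, even for smooth data on a ball, so the degeneration at $s=\frac12$ is genuine. We do not determine the best $\gamma$.

The proof compares $u_\epsilon$ with $u_{\epsilon'}$ directly. The $\epsilon$-scheme sees the gradient multiplied by a factor $c_\epsilon\to\infty$. Doubling of variables produces equal gradients, whereas we need gradients in the ratio $c_{\epsilon'}/c_\epsilon$, which may be arbitrarily small. We obtain this ratio by changing the dependent variable near the almost critical values of an inf-convolution. These values form a set of small measure, and the cost of the change is independent of the ratio.

\subsection{Selection of the limit.}
Theorem \ref{th_ex} answers the uniqueness question of \cite{L} in the negative. For every $\p\in(2,\infty]$, even relaxed solutions fail to be unique on an annulus, while strong solutions may fail to exist on a ball. It is thus necessary to say which solution the game selects.

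Heuristically, where $u$ is equal to a constant $a$, one expects $u_\epsilon\approx a+w/c_\epsilon$, and the scheme becomes a first order equation for $w$. This suggests a condition at the local extrema of $u$, which makes no reference to $\epsilon$. We call the viscosity solutions satisfying it \emph{admissible} (Definition \ref{def_adm}). Theorem \ref{th_sel} shows that \emph{under \eqref{reg}, problem \eqref{dir} has exactly one admissible solution, namely $\lim u_\epsilon$}, and that admissible sub- and supersolutions are ordered.

\subsection{Outline of the paper.}
Section \ref{sec2} introduces the scheme and a Hamiltonian that describes it. Section \ref{sec3} contains the boundary estimates. The matching of gradients is carried out in section \ref{sec4} and applied to convergence in section \ref{sec5}. The limit is identified in section \ref{sec6}, and the examples are given in section \ref{sec7}.

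\section{The averaging operators and their Hamiltonian}\label{sec2}

Throughout, $\p\in(1,\infty]$, $s\in[\frac12,1)$ and $\epsilon\in(0,1)$. We write $\Sp$ for the unit sphere, $\|\cdot\|$ for the supremum norm, $B_r=B_r(0)$, and $d(x)\doteq\dist(x,\R^N\setminus\D)$.

\begin{definition}
For $y\in\Sp$, let $\nu_y$ be the uniform probability measure on the cap $\{\theta\in\Sp;\ \angle(\theta,y)<\alpha_\p\}$ if $\p\in[2,\infty)$, and on the zone $\{\theta\in\Sp;\ \alpha_\p<\angle(\theta,y)<\frac\pi2\}$ if $\p\in(1,2)$. The angle $\alpha_\p\in(0,\frac\pi2]$ is determined by:
$$\int\langle\theta,y\rangle^2\dd\nu_y(\theta)=\frac{\p-1}{N+\p-2}.$$
For $\p=\infty$, let $\nu_y$ be the Dirac mass at $y$, and $\alpha_\infty\doteq0$. The measure $\mu_y$ is the image of $t^{-1-2s}\dd t\dd\nu_y(\theta)$ under $(t,\theta)\mapsto t\theta$, $t>0$.
\end{definition}

As the angle runs from $0$ to $\frac\pi2$, the above integral decreases from $1$ to $\frac1N$ for caps, and from $\frac1N$ to $0$ for zones. Hence $\alpha_\p$ is well defined, and $\alpha_\p<\frac\pi2$ for $\p>2$. The caps are those of \cite{L}, and the zones follow \cite[Remark 4.5]{BCF2}. By symmetry, $\int\theta\dd\nu_y=my$ for a constant $m\in(0,1]$. For $\epsilon\le\ell$ we thus have:
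\begin{equation}\label{mom}
\mu_y(\{|z|>\ell\})=\frac{\ell^{-2s}}{2s},\qquad
\int_{|z|\le\ell}|z|^2\dd\mu_y=\frac{\ell^{2-2s}}{2-2s},\qquad
\int_{\epsilon<|z|\le\ell}z\dd\mu_y=c(\epsilon,\ell)\,y,
\end{equation}
where:
$$c(\epsilon,\ell)\doteq m\int_\epsilon^\ell t^{-2s}\dd t,\qquad c_\epsilon\doteq c(\epsilon,1)\le\frac1\epsilon.$$
As $\epsilon\to0$, the quantity $c_\epsilon$ grows like $\epsilon^{1-2s}$ if $s>\frac12$, and like $|\log\epsilon|$ if $s=\frac12$.

For a bounded Borel function $u$ we set:
\begin{gather*}
J_y^\ell u(x)\doteq\int_{|z|>\ell}\big(u(x+z)-u(x)\big)\dd\mu_y(z),\\
\LL^\epsilon u\doteq\sup_{y\in\Sp}J^\epsilon_yu+\inf_{y\in\Sp}J^\epsilon_yu,\qquad
\A_\epsilon u\doteq u+s\epsilon^{2s}\LL^\epsilon u.
\end{gather*}
Thus $\A_\epsilon u(x)$ is half the sum of the supremum and the infimum, over $y$, of the $\mu_y$-averages of $u(x+\cdot)$ on $\{|z|>\epsilon\}$. We denote by $J^\ell u(x)$ the function $y\mapsto J^\ell_yu(x)$ on $\Sp$. For $y,y'\in\Sp$ there is a rotation $Q$ with $Qy=y'$ and $|Qz-z|\le|y-y'||z|$, and it carries $\mu_y$ to $\mu_{y'}$. In particular, $J_y^\ell u(x)$ is continuous in $(x,y)$ when $u$ is bounded and continuous.

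The dynamic programming principle is:
\begin{equation}\label{dpp}
u_\epsilon=\chi_\epsilon\,\A_\epsilon u_\epsilon+(1-\chi_\epsilon)F,\qquad
\chi_\epsilon\doteq\begin{cases}\one_\D&\text{for }\p<\infty,\\ \min\{1,d/\epsilon\}&\text{for }\p=\infty.\end{cases}
\end{equation}
For $\p\in[2,\infty)$ this is exactly the equation of \cite{L}. For $\p=\infty$, the average is that of \cite{TEL}. The continuous cut-off, familiar from local games \cite{AHP}, avoids the measurability problem pointed out in \cite{TRR}.

\begin{lemma}\label{lem_dpp}
\begin{enumerate}
\item[(i)] Let $u,v$ be bounded and Borel, and let $G$ be a bounded set. If $\LL^\epsilon u\ge\LL^\epsilon v$ in $G$ and $u\le v$ outside $G$, then $u\le v$ in $\R^N$.
\item[(ii)] Equation \eqref{dpp} has a unique bounded Borel solution. It is continuous in $\D$ and lies between $\inf F$ and $\sup F$. The map $F\mapsto u_\epsilon$ is non-expansive in $\|\cdot\|$, and it commutes with adding constants and with multiplying by real numbers. Moreover:
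\begin{equation}\label{eqn}
\LL^\epsilon u_\epsilon(x)=0\ \text{ if }d(x)\ge\epsilon,\qquad
\LL^\epsilon u_\epsilon(x)\ge0\ \text{ if }u_\epsilon(x)>F(x).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
A jump is longer than $\epsilon+\diam G$ with a probability $1-\vartheta>0$ independent of $y$. Hence $u-v\le\A_\epsilon u-\A_\epsilon v\le\vartheta\sup(u-v)_+$ in $G$, which gives (i).

By the same estimate, the right hand side of \eqref{dpp} is a strict contraction between functions equal to $F$ outside $\D$. If $\p<\infty$, then $\A_\epsilon$ maps bounded Borel functions to continuous ones, because the density of the next position depends continuously in $L^1$ on $(x,y)$. If $\p=\infty$, the right hand side of \eqref{dpp} preserves continuity on $\R^N$. In both cases the iteration started at $F$ converges uniformly to the unique solution. It is monotone in $F$ and commutes with the stated operations, which yields the bounds and non-expansiveness. Finally, \eqref{eqn} follows from $\chi_\epsilon(\A_\epsilon u_\epsilon-u_\epsilon)=(1-\chi_\epsilon)(u_\epsilon-F)$.
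\end{proof}

Let $\overline{\R^N}\doteq\R^N\cup\{\infty e;\ e\in\Sp\}$ be the radial compactification, in which $q_k\to\infty e$ means $|q_k|\to\infty$ and $q_k/|q_k|\to e$. For a bounded function $I:\Sp\to\R$, define the Hamiltonian:
$$H(q,I)\doteq\sup_{y\in\Sp}\big(\langle q,y\rangle+I(y)\big)+\inf_{y\in\Sp}\big(\langle q,y\rangle+I(y)\big),\qquad H(\infty e,I)\doteq I(e)+I(-e).$$
Note that $H(kq,kI)=kH(q,I)$ for real $k\ne0$.

\begin{lemma}\label{lem_H}
For $q\in\overline{\R^N}$, $e\in\Sp$ and $T>0$ there holds:
\begin{enumerate}
\item[(i)] if $I\le I'+k$ with $k\in\R$, then $H(q,I)\le H(q,I')+2k$;
\item[(ii)] $H(q,I)\le\sup_{y\in\Sp}H(\infty y,I)$;
\item[(iii)] $|H(Te,I)-H(\infty e,I)|\le2\sup\big\{|I(y)-I(y')|;\ |y-y'|^2\le4\|I\|/T\big\}$;
\item[(iv)] if $q_k\to q$ in $\overline{\R^N}$, and $I_k\to I$ uniformly with $I$ continuous, then $H(q_k,I_k)\to H(q,I)$.
\end{enumerate}
\end{lemma}
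\begin{proof}
Assertion (i) is immediate. For (ii), given $y$ in the supremum, use $-y$ in the infimum. For (iii), write $\langle Te,y\rangle=T-\frac T2|y-e|^2$. No $y$ with $|y-e|^2>4\|I\|/T$ does better than $y=e$, so the supremum in $H(Te,I)$ differs from $T+I(e)$ by at most half of the claimed bound. The infimum is compared with $-T+I(-e)$ in the same way. Assertion (iv) follows from (i), (iii) and the Lipschitz continuity of $H(\cdot,I)$ on $\R^N$.
\end{proof}

\begin{lemma}\label{lem_cons}
Let $u$ be bounded and Borel, $\epsilon\le\ell$ and $K\ge0$. If $u(x+z)\le u(x)+\langle\xi,z\rangle+K|z|^2$ for $|z|\le\ell$, then:
$$\LL^\epsilon u(x)\le H\big(c(\epsilon,\ell)\xi,J^\ell u(x)\big)+\frac{K}{1-s}\ell^{2-2s}.$$
The same holds with both inequalities reversed and $K$ replaced by $-K$.
\end{lemma}
\begin{proof}
By \eqref{mom}, $J^\epsilon_yu(x)\le c(\epsilon,\ell)\langle\xi,y\rangle+J^\ell_yu(x)+\frac{K}{2-2s}\ell^{2-2s}$ for every $y$.
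\end{proof}

We record two consequences for a function $\phi\in C^2(\R^N)$ which is bounded together with its first two derivatives. Directly from \eqref{mom}:
\begin{equation}\label{smooth1}
\big|J^\epsilon_y\phi(x)-c_\epsilon\langle\nabla\phi(x),y\rangle\big|\le C_\phi\qquad\text{for all }x,y,\epsilon.
\end{equation}
Sending $\epsilon\to0$ and then $\ell\to0$ in Lemma \ref{lem_cons}, we get by Lemma \ref{lem_H} (iv):
\begin{equation}\label{smooth2}
\LL^\epsilon\phi(x_\epsilon)\to L_{\frac{\nabla\phi(x)}{|\nabla\phi(x)|}}\phi(x)\qquad\text{if }\epsilon\to0,\ x_\epsilon\to x\text{ and }\nabla\phi(x)\ne0.
\end{equation}

\section{Barriers and approximate equicontinuity}\label{sec3}

By a modulus we mean a continuous, nondecreasing function $\omega$ with $\omega(0)=0$. The first lemma is the translation argument of \cite[Lemma 9.1]{L}.

\begin{lemma}\label{lem_equi}
If \eqref{reg} holds, then there is a modulus $\omega$ such that:
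\begin{equation}\label{equi}
|u_\epsilon(x+h)-u_\epsilon(x)|\le\omega(|h|+\epsilon)\qquad\text{for all }x,h\in\R^N,\ \epsilon\in(0,1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega_0(t)$ be the supremum in \eqref{reg}, and let $\omega_F$ be the modulus of continuity of $F$. Take any modulus $\omega\ge2\omega_0+\omega_F$. Outside $G=\{x;\ d(x)\ge\epsilon,\ d(x+h)\ge\epsilon\}$, both $d(x)$ and $d(x+h)$ are at most $|h|+\epsilon$, so \eqref{equi} holds there. It extends to $G$ by \eqref{eqn} and Lemma \ref{lem_dpp} (i).
\end{proof}

\begin{theorem}\label{th_bdry}
Assume that for some $\varrho>0$, one of the following holds for all $x_0\in\partial\D$ and $r\in(0,1]$:
\begin{enumerate}
\item[(a)] the set $B_r(x_0)\setminus\D$ contains a ball of radius $\varrho r$;
\item[(b)] $\p\in[2,\infty)$ and $|B_r(x_0)\setminus\D|\ge\varrho r^N$.
\end{enumerate}
Then \eqref{reg} holds for every bounded, uniformly continuous $F$. If $F$ is also H\"older continuous, then \eqref{equi} holds with $\omega(t)=Ct^\beta$, where $\beta\in(0,1)$ depends only on $N,\p,s,\varrho$ and the exponent of $F$.
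\end{theorem}

We first construct a barrier at the unit scale.

\begin{lemma}\label{lem_bar}
There are $R\ge3$ and $\delta,\epsilon_0\in(0,1)$, depending only on $N,\p,s,\varrho$, with the following property. Let $E\subset B_1$ be a Borel set which contains a ball of radius $\varrho$ or, in case $\p\in[2,\infty)$, merely satisfies $|E|\ge\varrho$. Then there is a bounded Borel function $\phi\le1$ such that:
$$\phi\ge\delta\ \text{ in }B_1,\qquad\phi\le0\ \text{ outside }B_{R-1},\qquad\LL^\epsilon\phi\ge\delta\ \text{ in }B_{R-1}\setminus E\ \text{ for all }\epsilon\le\epsilon_0.$$
\end{lemma}
\begin{proof}
{\bf 1.} If $B_\varrho(z_0)\subset E$, put $R=5$ and $\phi(x)=\exp(-k|x-z_0|^2)-\exp(-9k)$. Let $h=x-z_0$ satisfy $\varrho\le|h|\le5$, and let $y=-h/|h|$ be the direction of $\nabla\phi(x)$. Since $\cosh t\ge1+\frac{t^2}2$ and $\int\langle\theta,y\rangle^2\dd\nu_y\ge m^2$, we have:
\begin{equation*}
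\begin{split}
\tfrac12e^{k|h|^2}L_y\phi(x)&=\int\big(e^{-k|z|^2}\cosh(2k\langle h,z\rangle)-1\big)\dd\mu_y(z)\\
&\ge\int_0^\infty\big(e^{-kt^2}(1+2k^2\varrho^2m^2t^2)-1\big)\frac{\dd t}{t^{1+2s}}=k^s\big(C_1k\varrho^2m^2-C_2\big),
\end{split}
\end{equation*}
with $C_1,C_2>0$ depending only on $s$. Fix $k$ making this positive. The claim follows from \eqref{smooth2} and the compactness of the annulus.

\smallskip
{\bf 2.} Let $\p\in[2,\infty)$ and $|E|\ge\varrho$. Put $R=2+2/\sin\alpha_\p$ and $\phi=\frac12\one_E+\delta\zeta$, where $\zeta$ is smooth, radial and nonincreasing in $|x|$, with $\zeta=1$ in $B_{R-2}$ and $\zeta=0$ outside $B_{R-1}$. Choose $\epsilon_0$ with $|B_{\epsilon_0}|\le\varrho/2$. For $x\in B_{R-1}\setminus E$ we have $J^\epsilon\one_E(x)\ge0$, and we claim that some $y\in\Sp$ satisfies:
$$\langle\nabla\zeta(x),y\rangle=|\nabla\zeta(x)|,\qquad J_y^\epsilon\one_E(x)\ge k\doteq\frac{\varrho}{2|\Sp|R^{N+2s}}.$$
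If $|x|\ge R-2$, take $y=-x/|x|$. The cone with vertex $x$ and axis $y$ contains $B_1$, and on its cone $\mu_y$ has density at least $|\Sp|^{-1}|z|^{-N-2s}$. If $|x|<R-2$, then $\nabla\zeta(x)=0$, and $y$ exists because the mean of $\mu_y$ over $y\in\Sp$ has density $|\Sp|^{-1}|z|^{-N-2s}$. Now \eqref{smooth1} gives:
$$\LL^\epsilon\phi(x)\ge\Big(\frac k2+\delta c_\epsilon|\nabla\zeta(x)|-\delta C_\zeta\Big)+\Big(-\delta c_\epsilon|\nabla\zeta(x)|-\delta C_\zeta\Big)\ge\delta,$$
provided that $\delta\le\frac12$ is small enough.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_bdry}]
Since $F\mapsto u_\epsilon$ is non-expansive and $F$ is a uniform limit of Lipschitz functions, it suffices to treat H\"older data. We iterate over scales, handling the tails as in \cite{S}. Take $\beta\in(0,1)$, not exceeding the exponent of $F$, so small that:
$$R^{-\beta}\ge1-\frac\delta2,\qquad4\int_1^\infty\big((R+t)^\beta-1\big)\frac{\dd t}{t^{1+2s}}\le\delta.$$
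Fix $x_0\in\partial\D$. After a translation, subtraction of $F(x_0)$, and division by a constant independent of $x_0$, we may assume $x_0=0$ and $|F(x)|\le\min\{1,\frac12(|x|/R)^\beta\}$. We claim that:
\begin{equation}\label{ind}
u_\epsilon\le R^{-j\beta}\ \text{ in }B_{R^{1-j}}\qquad\text{for all integers $j$ with }R^{1-j}\ge\epsilon/\epsilon_0.
\end{equation}
This is clear for $j\le0$. Assume it for all indices up to $j\ge0$, and suppose that $r\doteq R^{-j}\ge\epsilon/\epsilon_0$. Then $v(x)\doteq r^{-\beta}u_\epsilon(rx)$ satisfies $v\le1$ in $B_R$, and $v(x)\le|x|^\beta$ outside $B_R$. Let $\phi$ be the barrier for $E=B_1\setminus r^{-1}\D$, and put:
$$V\doteq2(1-v)_+=2-2v+2(v-1)_+.$$
If $V(x)<\phi(x)$, then $|x|<R-1$ and $v(x)>\frac12\ge r^{-\beta}F(rx)$. Hence $x\notin E$, and $\LL^{\epsilon/r}v(x)\ge0$ by \eqref{eqn} and scaling. By the choice of $\beta$:
$$\LL^{\epsilon/r}V(x)\le4\sup_{y\in\Sp}J^{\epsilon/r}_y\big[(v-1)_+\big](x)\le\delta\le\LL^{\epsilon/r}\phi(x).$$
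Lemma \ref{lem_dpp} (i) with $G=\{V<\phi\}$ yields $V\ge\phi$. Thus $v\le1-\frac\delta2\le R^{-\beta}$ in $B_1$, which is \eqref{ind} for $j+1$.

From \eqref{ind} and its counterpart for $-F$, we get $|u_\epsilon(x)|\le(|x|+\epsilon/\epsilon_0)^\beta$. Therefore the supremum in \eqref{reg} is at most $Ct^\beta$, and the proof of Lemma \ref{lem_equi} gives the stated $\omega$.
\end{proof}

\section{Critical values of inf-convolutions and matching of gradients}\label{sec4}

No equation is used in this section. For $r,\kappa\in(0,1]$ define:
$$\psi(h)=\psi_{r,\kappa}(h)\doteq\kappa|h|^2+\frac8{r^2}(|h|-r)_+^2,\qquad K=K(r)\doteq\frac9{r^2}.$$
The function $\psi$ is nonnegative and its gradient is $2K$-Lipschitz. We have:
\begin{equation}\label{psi}
\begin{gathered}
\psi(h+z)\le\psi(h)+\langle\nabla\psi(h),z\rangle+K|z|^2,\\
2\kappa|h|\le|\nabla\psi(h)|\le2\sqrt{K\psi(h)},\qquad\psi(h)\le8\implies|h|\le2r.
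\end{gathered}
\end{equation}
Let $n=n(r)\le C_\D r^{-N}$ be the least number of sets of diameter at most $\frac r2$ that cover $\D$.

Given a lower semicontinuous $v$ with $\|v\|\le1$, consider its inf-convolution:
\begin{equation}\label{infc}
w(x)\doteq\min_{x'\in\R^N}\big(v(x')+\psi(x-x')\big).
\end{equation}
Then $-1\le w\le v$. If $x'$ is a minimiser for $x$ and $\xi=\nabla\psi(x-x')$, then \eqref{psi} gives $|x-x'|\le2r$ and, for all $z\in\R^N$:
\begin{equation}\label{touch}
w(x+z)\le w(x)+\langle\xi,z\rangle+K|z|^2,\qquad v(x'+z)\ge v(x')+\langle\xi,z\rangle-K|z|^2.
\end{equation}
In particular, $w$ is Lipschitz and semiconcave.

The next lemma is a quantitative version of the fact that a function has only countably many local minimum values.

\begin{lemma}\label{lem_sard}
There is a union $\Sigma\subset\R$ of $n$ closed intervals of length $\kappa$ such that, whenever $x\in\D$ and $w(x)\notin\Sigma$, every minimiser $x'$ for $x$ satisfies $|\nabla\psi(x-x')|\ge\kappa r$.
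\end{lemma}
\begin{proof}
Call $x$ flat if it has a minimiser with $|x-x'|\le\frac r2$. If $x$ is flat and $|\tilde x-x|\le\frac r2$, then $|\tilde x-x'|\le r$, so:
$$w(\tilde x)\le v(x')+\kappa r^2\le w(x)+\kappa.$$
Hence, in each of the $n$ covering sets, the values of $w$ at flat points lie in one interval of length $\kappa$. At points which are not flat, the claim follows from \eqref{psi}.
\end{proof}

For $M>0$, we say that a pair of functions $(u,v)$ is \emph{$(M,r)$-localised} if:
\begin{equation}\label{loc}
|x-x'|\le2r\ \text{ and }\ u(x)-v(x')\ge\frac M2\quad\implies\quad d(x)\ge r\ \text{ and }\ d(x')\ge r.
\end{equation}
The following is the key step of the paper. What matters is that the constant in (ii) depends neither on $\kappa$ nor on $\lambda$.

\begin{proposition}\label{prop_match}
Let $u$ be upper and $v$ lower semicontinuous, with $\|u\|,\|v\|\le1$ and $M\doteq\sup(u-v)>0$. Assume that $(u,v)$ is $(M,r)$-localised and that $\eta\doteq3n\kappa\le\frac M4$. Then for every $\lambda\in(0,1]$ there exist $x,x',\xi\in\R^N$ and $\sigma\in[\lambda,1]$ such that, for all $z\in\R^N$:
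\begin{enumerate}
\item[(i)] $|x-x'|\le2r$, $\ u(x)-v(x')\ge\frac34M$, and $\ u(x+z)-v(x'+z)\le u(x)-v(x')+\eta$;
\item[(ii)] $u(x+z)\le u(x)+\sigma\langle\xi,z\rangle+15nK|z|^2$ and $\ v(x'+z)\ge v(x')+\langle\xi,z\rangle-K|z|^2$;
\item[(iii)] either $\sigma=\lambda$, or $|\xi|\ge\kappa r$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf 1.} We first double the variables with half of the penalty. Let:
$$M_1\doteq\sup_{x,x'}\big(u(x)-v(x')-\tfrac12\psi(x-x')\big)\ge M.$$
By \eqref{psi} and \eqref{loc}, the set where this expression is at least $\frac M2$ is compact. So $M_1$ is attained at some $(x_1,x_1')$. If $|x_1-x_1'|\ge r$, then this pair satisfies (i)--(iii) with $\sigma=1$ and $\xi=\frac12\nabla\psi(x_1-x_1')$, and we are done. Otherwise $\psi(x_1-x_1')\le\kappa$, so $w$ in \eqref{infc} obeys:
\begin{equation}\label{M2}
M_2\doteq\sup(u-w)\ge M_1-\frac\kappa2.
\end{equation}
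Also $M_2\ge M$, since $w\le v$.

\smallskip
{\bf 2.} With $\Sigma$ from Lemma \ref{lem_sard}, define:
$$g(t)\doteq t-(1-\lambda)\int_{-\infty}^t\Big(1-\frac{\dist(t',\Sigma)}\kappa\Big)_+\dd t'.$$
The integrand is supported in a set of measure at most $3n\kappa=\eta$. Therefore:
$$t-\eta\le g(t)\le t,\qquad\lambda\le g'\le1,\qquad g'=\lambda\ \text{ on }\Sigma,\qquad g'\text{ is }\tfrac1\kappa\text{-Lipschitz}.$$
The closed set $\{u-g\circ w\ge\frac34M\}$ is nonempty and is contained in $\{u-w\ge\frac M2\}$, hence in $\D$ by \eqref{loc}. So $u-g\circ w$ attains its maximum over $\R^N$ at some $x\in\D$. Let $x'$ be a minimiser for $x$, and set:
$$h\doteq x-x',\qquad\xi\doteq\nabla\psi(h),\qquad\sigma\doteq g'(w(x)).$$
If $\sigma\ne\lambda$ then $w(x)\notin\Sigma$, so (iii) holds. Next, for every $z$:
\begin{equation}\label{near}
u(x)-v(x')-\psi(h)=u(x)-w(x)\ge M_2-\eta\ge u(x+z)-v(x'+z)-\psi(h)-\eta.
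\end{equation}
Since $M_2-\eta\ge\frac34M$, this gives (i).

\smallskip
{\bf 3.} The left hand side of \eqref{near} is at most $M_1-\frac12\psi(h)$. Combined with \eqref{M2}, this yields $\psi(h)\le\kappa+2\eta\le7n\kappa$. By \eqref{psi}:
$$|\xi|^2\le28nK\kappa,$$
which compensates the large Lipschitz constant of $g'$. Indeed, by the maximality of $x$, by \eqref{touch}, and since $0\le g'\le1$:
\begin{equation*}
\begin{split}
u(x+z)-u(x)&\le g\big(w(x+z)\big)-g\big(w(x)\big)\le g\big(w(x)+\langle\xi,z\rangle\big)-g\big(w(x)\big)+K|z|^2\\
&\le\sigma\langle\xi,z\rangle+\Big(\frac{|\xi|^2}{2\kappa}+K\Big)|z|^2\le\sigma\langle\xi,z\rangle+15nK|z|^2.
\end{split}
\end{equation*}
The bound on $v$ in (ii) is contained in \eqref{touch}.
\end{proof}

Property (i) orders the non-local terms strictly, because long jumps leave $\D$. Denote $k_0\doteq\frac18(1+\diam\D)^{-2s}$.

\begin{lemma}\label{lem_gap}
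Let $(u,v)$ be an $(M,r)$-localised pair of bounded Borel functions, and let $x,x'$ satisfy property (i) above with some $\eta\ge0$. Then for all $\ell\in(0,1]$:
$$J^\ell u(x)\le J^\ell v(x')+\eta\ell^{-2s}-k_0M\qquad\text{on }\Sp.$$
\end{lemma}
\begin{proof}
Put $f(z)=u(x+z)-v(x'+z)$, so that $f-f(0)\le\eta$. By \eqref{loc} we have $x\in\D$. If $|z|>1+\diam\D$, then $x+z\notin\D$, and \eqref{loc} gives $f(z)-f(0)\le-\frac M4$. Integrate against $\mu_y$ on $\{|z|>\ell\}$, using \eqref{mom} and $1\le2s\le2$.
\end{proof}

\section{Convergence of the whole family}\label{sec5}

\begin{theorem}\label{th_main}
Let $N\ge2$, $\p\in(1,\infty]$ and $s\in[\frac12,1)$. Let $\D$ be open and bounded, and let $F$ be bounded and uniformly continuous.
\begin{enumerate}
\item[(i)] The solutions $u_\epsilon$ of \eqref{dpp} converge uniformly in $\R^N$, as $\epsilon\to0$, to a continuous function $u$, if and only if \eqref{reg} holds.
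\item[(ii)] If \eqref{equi} holds with $\omega(t)=Ct^\beta$ for some $\beta\in(0,1]$, then for all small $\epsilon$:
$$\|u_\epsilon-u\|\le C'c_\epsilon^{-\gamma},\qquad\gamma=\frac{\beta^2(1-s)}{10(N+3)},$$
with $C'$ independent of $\epsilon$.
\end{enumerate}
In particular, on the domains of Theorem \ref{th_bdry} the whole family converges for every such $F$, and \eqref{rate} holds for H\"older continuous $F$.
\end{theorem}

The theorem follows from a Cauchy estimate which is uniform in the smaller parameter.

\begin{proposition}\label{prop_cauchy}
Assume $\|F\|\le1$ and \eqref{equi}. Let $0<\epsilon\le\epsilon'<\ell\le r\le1$, and put $\tau\doteq\big(c(\epsilon',\ell)\,\ell^5\big)^{-1/4}$. Then, with $C$ depending only on $N,s,\D$:
\begin{equation}\label{cauchy}
\|u_\epsilon-u_{\epsilon'}\|\le4\omega(4r)+C\,\frac{\ell^{2-2s}}{r^{N+2}}+C\,\frac{\omega(3\tau+\epsilon')+\tau}{\ell^2}.
\end{equation}
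\end{proposition}
\begin{proof}
{\bf 1.} We may assume $\tau\le1$. Since $F$ may be replaced by $-F$, it suffices to bound $\sup(u_\epsilon-u_{\epsilon'})$. Let $u$ be the upper semicontinuous envelope of $u_\epsilon$, and $v$ the lower semicontinuous envelope of $u_{\epsilon'}$. Taking envelopes does not change the values in $\D$, so by \eqref{eqn}:
\begin{equation}\label{subsup}
\LL^\epsilon u\ge0\ge\LL^{\epsilon'}v\qquad\text{on }\{d\ge r\}.
\end{equation}
Put $M=\sup(u-v)$ and $\kappa=\ell^2$, so that $\eta=3n\ell^2$. If $M\le4\omega(4r)$ or $M\le4\eta$, there is nothing to prove.

Otherwise, $(u,v)$ is $(M,r)$-localised. Indeed, if $|x-x'|\le2r$ and $\min\{d(x),d(x')\}<r$, then both points lie within $3r$ of some $\bar x\notin\D$. As $u_\epsilon(\bar x)=u_{\epsilon'}(\bar x)$, estimate \eqref{equi} gives $u(x)-v(x')\le2\omega(4r)<\frac M2$.

\smallskip
{\bf 2.} Write $c=c(\epsilon,\ell)\ge c'=c(\epsilon',\ell)$, and apply Proposition \ref{prop_match} with $\lambda=c'/c$. Denote:
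$$q\doteq c\,\sigma\xi,\qquad q'\doteq c'\xi,\qquad I\doteq J^\ell u(x),\qquad I'\doteq J^\ell v(x').$$
By \eqref{subsup} and Lemma \ref{lem_cons}, and since $nK\le Cr^{-N-2}$:
$$H(q,I)\ge-Cr^{-N-2}\ell^{2-2s},\qquad H(q',I')\le Cr^{-N-2}\ell^{2-2s}.$$
By Lemma \ref{lem_gap} we have $I\le I'+3n\ell^{2-2s}-k_0M$. Hence Lemma \ref{lem_H} (i) yields:
\begin{equation}\label{key}
2k_0M\le Cr^{-N-2}\ell^{2-2s}+H(q,I')-H(q',I').
\end{equation}
If $\sigma=\lambda$, then $q=q'$ and \eqref{cauchy} follows.

\smallskip
{\bf 3.} If $\sigma\ne\lambda$, then $q$ and $q'$ point in the same direction, and $|q|\ge|q'|\ge c'\kappa r\ge c'\ell^3$. Since $\|I'\|\le2\ell^{-2}$, we have $4\|I'\|/|q'|\le8\tau^4$. Lemma \ref{lem_H} (iii) gives:
$$H(q,I')-H(q',I')\le4\sup\big\{|I'(y)-I'(y')|;\ |y-y'|\le3\tau^2\big\}.$$
Let $Q$ be the rotation from section \ref{sec2} taking $y$ to $y'$. The envelope $v$ inherits \eqref{equi} with the parameter $\epsilon'$. Splitting the integral at $|z|=1/\tau$, we get:
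$$|I'(y)-I'(y')|\le\int_{|z|>\ell}|v(x'+z)-v(x'+Qz)|\dd\mu_y(z)\le\ell^{-2}\omega(3\tau+\epsilon')+2\tau.$$
Together with \eqref{key}, this proves \eqref{cauchy}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_main}]
We may assume $\|F\|\le1$. If $u_\epsilon\to u$ uniformly and $u$ is continuous, then $u-F$ is uniformly continuous and vanishes outside $\D$, which implies \eqref{reg}.

Conversely, \eqref{reg} implies \eqref{equi}. In \eqref{cauchy} we let $\epsilon'\to0$, so that $\tau\to0$, then $\ell\to0$, and then $r\to0$. This shows that $u_\epsilon$ is uniformly Cauchy as $\epsilon\to0$. Its limit $u$ has the modulus of continuity $\omega$.

For (ii), let $\epsilon'$ be small, write $T=c_{\epsilon'}$, and choose:
$$\ell=T^{-\beta/20},\qquad r=\ell^{(2-2s)/(N+3)}.$$
Then $\epsilon'\le1/T<\ell\le r\le1$ and $c(\epsilon',\ell)\ge T-1/\ell\ge T/2$, so that $\tau\le2T^{-3/16}$. Up to constants, the three terms in \eqref{cauchy} are bounded by $r^\beta=T^{-\gamma}$, by $r$, and by $T^{\beta/10-3\beta/16}$. Each of these is at most $T^{-\gamma}$. It remains to let $\epsilon\to0$.
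\end{proof}

\section{Identification of the limit}\label{sec6}

In both definitions below, $u:\R^N\to\R$ is bounded and uniformly continuous. It is a supersolution when $-u$ is a subsolution. It is a solution of \eqref{dir} when it is both, and equals $F$ outside $\D$.

\begin{definition}\label{def_visc}
Consider all $x\in\D$, $\rho>0$ and $\phi\in C^2(\R^N)$ with $\phi(x)=u(x)$ and $\phi>u$ in $\bar B_\rho(x)\setminus\{x\}$. Let $\tilde\phi$ equal $\phi$ in $\bar B_\rho(x)$, and $u$ elsewhere. We call $u$:
\begin{enumerate}
\item[(i)] a \emph{viscosity subsolution}, if $L_{\nabla\phi(x)/|\nabla\phi(x)|}\tilde\phi(x)\ge0$ whenever $\nabla\phi(x)\ne0$;
\item[(ii)] a \emph{relaxed subsolution}, if (i) holds and $\sup_yL_y\tilde\phi(x)\ge0$ whenever $\nabla\phi(x)=0$;
\item[(iii)] a \emph{strong subsolution}, if (i) holds and $H(0,J^0\tilde\phi(x))\ge0$ whenever $\nabla\phi(x)=0$.
\end{enumerate}
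\end{definition}

Let $w:\R^N\to\R$ be bounded, Lipschitz and semiconcave, the latter meaning that $w-C|x|^2$ is concave for some $C$. We denote by $D^*w(x)$ the set of limits of $\nabla w(x_k)$ along points of differentiability $x_k\to x$. These sets are nonempty and uniformly bounded, their graph is closed, and:
\begin{equation}\label{semi}
w(x+z)\le w(x)+\langle\xi,z\rangle+C|z|^2\qquad\text{for all }\xi\in D^*w(x),\ z\in\R^N.
\end{equation}
For $w$ in \eqref{infc}, every $\xi\in D^*w(x)$ equals $\nabla\psi(x-x')$ for some minimiser $x'$. Indeed, at points of differentiability $\nabla w$ has this form by \eqref{touch}, and limits of minimisers are minimisers.

\begin{definition}\label{def_adm}
A viscosity subsolution $u$ is \emph{admissible} if the following holds. Let $U\subset\D$ be open, $a\doteq\sup_Uu$, and let $w$ be bounded, Lipschitz and semiconcave. Assume that:
$$Z\doteq\{x\in U;\ u(x)=a,\ w(x)\le0\}$$
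is nonempty and compact, and that $0\notin D^*w(x)$ for $x\in Z\cap\{w=0\}$. Then for every $0<\ell<\dist(Z,\partial U)$ there exist $x\in Z$, $\xi\in D^*w(x)$ and $\Lambda\in[1,\infty]$ such that:
\begin{equation}\label{adm}
H\big(\Lambda\xi,J^\ell u(x)\big)\ge0,\qquad\text{and}\qquad\Lambda=1\ \text{ if }w(x)<0.
\end{equation}
Here $\infty\xi$ stands for the point of $\overline{\R^N}$ at infinity in the direction of $\xi$.
\end{definition}

Informally, no compact part of a plateau of local maxima of $u$ can be enclosed by a sublevel set of a strict supersolution $w$ to the first order equation $H(\nabla w,J^\ell u)=0$. On the boundary of the sublevel set, steeper slopes in the same direction are tested as well.

\begin{theorem}\label{th_sel}
Assume \eqref{reg}, and let $u=\lim_{\epsilon\to0}u_\epsilon$. Then:
\begin{enumerate}
\item[(i)] $u$ is a relaxed solution and an admissible solution of \eqref{dir};
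\item[(ii)] if $\underline u$ is an admissible subsolution and $\overline u$ an admissible supersolution, with $\underline u\le F\le\overline u$ outside $\D$, then $\underline u\le u\le\overline u$ in $\R^N$.
\end{enumerate}
In particular, $u$ is the unique admissible solution of \eqref{dir}.
\end{theorem}

By the symmetry $F\mapsto-F$, we only need to treat subsolutions.

\begin{proof}[\bf Proof of Theorem \ref{th_sel} (i)]
{\bf 1.} Let $x,\rho,\phi$ be as in Definition \ref{def_visc}. Take $\rho'\le\rho$ with $\bar B_{\rho'}(x)\subset\D$, and let $x_\epsilon$ maximise $u_\epsilon-\phi$ on this ball. Then $x_\epsilon\to x$. Fix $\ell<\rho'/2$. Along a subsequence, $c(\epsilon,\ell)\nabla\phi(x_\epsilon)$ converges to some $q\in\overline{\R^N}$, and $q=\infty\nabla\phi(x)$ if $\nabla\phi(x)\ne0$. By \eqref{eqn}, Lemmas \ref{lem_cons} and \ref{lem_H} (i), (iv), and since $u\le\tilde\phi$ with equality at $x$:
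$$H\big(q,J^\ell\tilde\phi(x)\big)\ge H\big(q,J^\ell u(x)\big)\ge-C\ell^{2-2s}.$$
Moreover $|H(\infty y,J^\ell\tilde\phi(x))-L_y\tilde\phi(x)|\le C\ell^{2-2s}$ for all $y\in\Sp$, with $C$ independent of $\ell$. We let $\ell\to0$, using Lemma \ref{lem_H} (ii) when $\nabla\phi(x)=0$, and conclude that $u$ is a relaxed subsolution.

\smallskip
{\bf 2.} Let $U,w,Z,\ell$ be as in Definition \ref{def_adm}. Let $\Gamma\subset Z\times\overline{\R^N}$ consist of the pairs $(x,\Lambda\xi)$ with $\xi\in D^*w(x)$, $\Lambda\in[1,\infty]$, and $\Lambda=1$ if $w(x)<0$. This set is compact, because the graph of $D^*w$ is closed and avoids $0$ over $Z\cap\{w=0\}$.

Fix a compact neighbourhood $V\subset U$ of $Z$, and $\ell'\in(0,\ell)$ with $Z+B_{2\ell'}\subset V$. For small $\epsilon$ we have $c\doteq c(\epsilon,\ell')\ge1$. Let $x_\epsilon$ maximise on $V$ the function:
$$u_\epsilon-\frac wc-(w_+)^2.$$
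Its uniform limit $u-(w_+)^2$ attains its maximum on $V$ exactly on $Z$. Pick $\xi_\epsilon\in D^*w(x_\epsilon)$ and put $\Lambda_\epsilon=1+2c\,w_+(x_\epsilon)$. Along a subsequence, $x_\epsilon\to x\in Z$, $\xi_\epsilon\to\xi\in D^*w(x)$ and $\Lambda_\epsilon\to\Lambda\in[1,\infty]$. If $w(x)<0$ then $\Lambda=1$, and otherwise $\xi\ne0$. Hence $(x_\epsilon,\Lambda_\epsilon\xi_\epsilon)\to(x,\Lambda\xi)\in\Gamma$.

By maximality, the bound $(t+t')_+^2\le t_+^2+2t_+t'+t'^2$, and \eqref{semi}, we have for small $\epsilon$:
$$u_\epsilon(x_\epsilon+z)\le u_\epsilon(x_\epsilon)+\frac{\Lambda_\epsilon}c\langle\xi_\epsilon,z\rangle+C_w|z|^2\qquad\text{for }|z|\le\ell',$$
with $C_w$ depending only on $w$. We apply \eqref{eqn} and Lemma \ref{lem_cons}, and pass to the limit. Since $u\le u(x)$ in $\bar B_\ell(x)$, we have $J^{\ell}u(x)\ge J^{\ell'}u(x)$, and so:
$$H\big(\Lambda\xi,J^\ell u(x)\big)\ge H\big(\Lambda\xi,J^{\ell'}u(x)\big)\ge-\frac{C_w}{1-s}(\ell')^{2-2s}.$$
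As $\ell'$ is arbitrarily small, the continuous function $(x,q)\mapsto H(q,J^\ell u(x))$ has a nonnegative maximum on $\Gamma$. This is \eqref{adm}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_sel} (ii)]
Admissibility is preserved under multiplication by positive constants, so we may assume $\|\underline u\|,\|F\|\le1$. Suppose that $M\doteq\sup(\underline u-u)>0$. The supremum is attained at some $x_0\in\D$. By uniform continuity, $(\underline u,u)$ is $(M,r)$-localised for some $r\in(0,1]$.

\smallskip
{\bf 1.} We first show, in the spirit of Barles and Busca \cite{BB}, that:
\begin{equation}\label{flat}
\underline u(x)-u(x')\le M\qquad\text{whenever }|x-x'|\le r.
\end{equation}
Let $(x,x')$ maximise $\underline u(x)-u(x')-\psi_{r,\kappa}(x-x')$. This pair lies in $\D\times\D$ and satisfies the assumptions of Lemma \ref{lem_gap} with $\eta=0$. Suppose that $x\ne x'$, and let $e$ be the direction of $\nabla\psi_{r,\kappa}(x-x')\ne0$. We apply Definition \ref{def_visc} (i) with $\rho=\ell$ to the paraboloids given by \eqref{psi}, with $K+1$ in place of $K$. This yields:
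$$H\big(\infty e,J^\ell\underline u(x)\big)\ge-C\ell^{2-2s},\qquad H\big(\infty e,J^\ell u(x')\big)\le C\ell^{2-2s}.$$
Hence $k_0M\le C\ell^{2-2s}$, which is false for small $\ell$. So $x=x'$ and the maximum equals $M$. Letting $\kappa\to0$ proves \eqref{flat}.

\smallskip
{\bf 2.} Denote:
$$a\doteq\underline u(x_0),\qquad b\doteq u(x_0),\qquad Y\doteq\bar\D\cap\{u\le b\},\qquad U\doteq\D\cap(Y+B_r).$$
By \eqref{flat}, $\sup_U\underline u=a$. Write $K=K(\frac r4)$ and $n=n(\frac r4)$, and choose successively:
\begin{itemize}
\item $\ell\in(0,\frac r4)$ such that $\frac K{1-s}\ell^{2-2s}<k_0M$;
\item $\eta\in(0,\frac M{12}]$ such that $6\eta\ell^{-2s}\le k_0M$ and, by compactness, $\bar\D\cap\{u\le b+3\eta\}\subset Y+B_{r/4}$;
\item $\kappa\in(0,1]$ such that $n\kappa<\eta$.
\end{itemize}
Let $v_\epsilon$ be the lower semicontinuous envelope of $u_\epsilon$. Then $v_\epsilon\to u$ uniformly, and we consider only $\epsilon<\ell$ with $\|v_\epsilon-u\|\le\eta$. Let $w_\epsilon$ be the inf-convolution \eqref{infc} of $v_\epsilon$ with $\psi=\psi_{r/4,\kappa}$. As $n\kappa<\eta$, there is $t_\epsilon\in[b+\eta,b+2\eta]$ outside the corresponding set $\Sigma$ of Lemma \ref{lem_sard}. The closed set:
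$$Z_\epsilon\doteq\{x\in\R^N;\ \underline u(x)\ge a,\ w_\epsilon(x)\le t_\epsilon\}$$
contains $x_0$, because $w_\epsilon(x_0)\le v_\epsilon(x_0)\le b+\eta$.

Let $x\in Z_\epsilon$, and let $x'$ be any minimiser for $x$. Then $|x-x'|\le\frac r2$ and $u(x')\le b+3\eta$, so $\underline u(x)-u(x')\ge M-3\eta\ge\frac34M$. By \eqref{loc}, $d(x),d(x')\ge r$. Hence $x'\in Y+B_{r/4}$ and $B_{r/4}(x)\subset U$. It follows that $Z_\epsilon$ is a compact subset of $U$, on which $\underline u=a$, and that $\dist(Z_\epsilon,\partial U)>\ell$. In view of \eqref{flat}, Lemma \ref{lem_gap} applies with $3\eta$ and gives:
\begin{equation}\label{gap2}
J^\ell\underline u(x)\le J^\ell u(x')-\tfrac12k_0M.
\end{equation}

\smallskip
{\bf 3.} We test the admissibility of $\underline u$ with $w=c(\epsilon,\ell)(w_\epsilon-t_\epsilon)$, for which $Z=Z_\epsilon$. By the choice of $t_\epsilon$, over $Z_\epsilon\cap\{w=0\}$ all elements of $D^*w$ have length at least $c(\epsilon,\ell)\kappa r/4$. We obtain $x_\epsilon\in Z_\epsilon$, a minimiser $x_\epsilon'$ for $x_\epsilon$, and $\Lambda_\epsilon\in[1,\infty]$, such that $q_\epsilon\doteq c(\epsilon,\ell)\nabla\psi(x_\epsilon-x_\epsilon')$ satisfies $H(\Lambda_\epsilon q_\epsilon,J^\ell\underline u(x_\epsilon))\ge0$, and:
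\begin{equation}\label{alt}
\text{either}\quad\Lambda_\epsilon=1,\qquad\text{or}\quad|q_\epsilon|\ge c(\epsilon,\ell)\kappa r/4.
\end{equation}
By \eqref{gap2} we get the first inequality below. The second one follows from $\LL^\epsilon v_\epsilon(x_\epsilon')\le0$, \eqref{touch} and Lemma \ref{lem_cons}:
$$H\big(\Lambda_\epsilon q_\epsilon,J^\ell u(x_\epsilon')\big)\ge k_0M,\qquad H\big(q_\epsilon,J^\ell v_\epsilon(x_\epsilon')\big)\le\frac K{1-s}\ell^{2-2s}.$$
Along a sequence $\epsilon\to0$ we have $x_\epsilon'\to\bar x$ and $q_\epsilon\to q\in\overline{\R^N}$. By \eqref{alt}, also $\Lambda_\epsilon q_\epsilon\to q$. Both left hand sides thus converge to $H(q,J^\ell u(\bar x))$, which contradicts the choice of $\ell$.
\end{proof}

\begin{remark}
Step 1 does not use admissibility, and \eqref{flat} makes $x_0$ a local minimum of $u$. Hence, if the limit $u$ has no local extremum in $\D$, it is the only viscosity solution of \eqref{dir}.
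\end{remark}

\section{Non-uniqueness, non-existence and a lower bound on the rate}\label{sec7}

For $\p=\infty$, the failure of comparison between relaxed solutions is due to \cite{BCF}, and part (i) below rests on the same mechanism. The configuration in part (ii) is suggested by \cite[Remark 2.1]{BCF}.

\begin{theorem}\label{th_ex}
Let $N\ge2$, $\p\in(2,\infty]$, $s\in[\frac12,1)$ and $\rho\doteq\frac14\cos\alpha_\p$. Let $F\in C_c^\infty(B_\rho)$ satisfy $F\ge0$ and $F(0)>0$.
\begin{enumerate}
\item[(i)] If $\D=\{1<|x|<2\}$, then both $F$ and $u=\lim u_\epsilon$ are relaxed solutions of \eqref{dir}. In $\D$ we have $F=0<u$.
\item[(ii)] If $\D=B_\rho(e_1)$, then $F$ is the only viscosity solution of \eqref{dir}, and there is no strong solution. Moreover $u_\epsilon\to F$, and $\|u_\epsilon-F\|\ge\delta c_\epsilon^{-1}$ for some $\delta>0$ and all small $\epsilon$.
\end{enumerate}
\end{theorem}
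\begin{proof}
{\bf 1.} Both domains satisfy condition (a) of Theorem \ref{th_bdry}. So $u=\lim u_\epsilon$ exists and is a relaxed solution. For $x\in\bar\D$, the function $I_x\doteq J^\ell F(x)$ does not depend on $\ell\in[0,\frac12]$. It is nonnegative, $I_x(y)$ is continuous in $(x,y)$, and $I_x(-x/|x|)>0$.

If $y\perp x$ and $\theta$ lies in the support of $\nu_{\pm y}$, then $|\langle x,\theta\rangle|\le|x|\sin\alpha_\p$. Therefore:
\begin{equation}\label{miss}
|x+z|\ge|x|\cos\alpha_\p=4\rho|x|\qquad\text{for all }y\perp x,\ z\in\operatorname{supp}\mu_{\pm y}.
\end{equation}
We also note that $u_\epsilon\ge F$ in $\R^N$, since $u_\epsilon\ge0$ and $F=0$ in $\D$. Let $0\le\zeta\in C_c^\infty(\D)$ and $t>0$, and let $\epsilon\le d$ on the support of $\zeta$. Then \eqref{eqn} and Lemma \ref{lem_dpp} (i) with $G=\{\zeta>0\}$ give:
\begin{equation}\label{below}
\LL^\epsilon(F+t\zeta)\ge0\ \text{ in }\D\quad\implies\quad u_\epsilon\ge F+t\zeta.
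\end{equation}

\smallskip
{\bf 2.} Let $\D$ be the annulus. Every test function touching $F$ at $x\in\D$ has zero gradient there. If it touches from above, then $L_y\tilde\phi(x)\ge L_yF(x)\ge0$ for all $y$. If it touches from below, then $L_y\tilde\phi(x)\le L_yF(x)=0$ for $y\perp x$, by \eqref{miss}. So $F$ is a relaxed solution.

Write $e=x/|x|$. We claim that $H(Te,I_x)>0$ for all $x\in\bar\D$ and $T\in[-\infty,\infty]$. For $T=\pm\infty$ this follows from $I_x(-e)>0$. For finite $T\le0$, the supremum in $H$ is at least $|T|+I_x(-e)$, and the infimum is at least $-|T|$. For finite $T>0$, the supremum is at least $T$. The infimum is attained and exceeds $-T$, because $\langle e,y\rangle>-1$ unless $y=-e$, where $I_x>0$.

By Lemma \ref{lem_H} (iv) and compactness, $H(Te,I_x)\ge k$ for a constant $k>0$. If $0\le\zeta\in C_c^\infty(\D)$ is radial, then \eqref{smooth1} yields, for small $\delta>0$ independent of $\epsilon\le\frac12$:
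$$\LL^\epsilon(F+\delta\zeta)(x)\ge H\big(\delta c_\epsilon\nabla\zeta(x),I_x\big)-2\delta C_\zeta\ge k-2\delta C_\zeta\ge0\qquad\text{for all }x\in\D.$$
By \eqref{below}, $u\ge\delta\zeta$. Since $\zeta$ was an arbitrary radial bump, $u>0$ in $\D$. This proves (i).

\smallskip
{\bf 3.} Let now $\D=B_\rho(e_1)$. By \eqref{miss} at the point $e_1$, we have $F(x+z)=0$ for all $x\in\D$ and $z\in\operatorname{supp}\mu_{\pm e_2}$. Let $v$ be a viscosity subsolution which equals $F$, or equals $-F$, outside $\D$. Suppose that $\max_{\bar\D}v>0$. Along a sequence $\delta\to0+$, maximum points $x_\delta$ of $v+\delta\langle\cdot,e_2\rangle$ on $\bar\D$ converge to a point $x_0\in\D$ with $v(x_0)=\max_{\bar\D}v$. Fix $\ell<d(x_0)$, and test $v$ on $\bar B_\ell(x_\delta)$ with $\phi(x_\delta+z)=v(x_\delta)-\delta\langle z,e_2\rangle+|z|^2$. Letting $\delta\to0$, we get:
$$-\frac{\ell^{2-2s}}{1-s}\le J^\ell_{e_2}v(x_0)+J^\ell_{-e_2}v(x_0)\le-\frac{v(x_0)}s.$$
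The last inequality holds because, on $\operatorname{supp}\mu_{\pm e_2}$, we have $v(x_0+z)\le v(x_0)$, and $v(x_0+z)=0$ for $|z|>1$. This is impossible for small $\ell$, so $v\le0$ in $\D$.

Applying this to a viscosity solution and to its negative, we see that it equals $F$. In particular $u=F$. However, $F$ is not a strong supersolution. Indeed, testing from below at $x\in\D$ with $\phi=-\delta|\cdot-x|^2$ on a small ball gives $H(0,J^0\tilde\phi(x))\ge I_x(-x/|x|)-C\delta>0$ for small $\delta$.

Finally, let $0\le\zeta\in C_c^\infty(\D)$ with $\max\zeta=1$. By \eqref{smooth1}, $|J_y^\epsilon\zeta|\le Cc_\epsilon$ for small $\epsilon$. Hence, for small $\delta>0$ independent of $\epsilon$:
$$\LL^\epsilon\big(F+\delta c_\epsilon^{-1}\zeta\big)(x)\ge I_x(-x/|x|)-2C\delta\ge0\qquad\text{for all }x\in\D,$$
and \eqref{below} gives $\|u_\epsilon-F\|\ge\delta c_\epsilon^{-1}$.
\end{proof}

\end{document}
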